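\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\E}{{\bf{E}}}
\newcommand{\PP}{{\bf{P}}}
\newcommand{\too}{\rightsquigarrow}
\newcommand{\com}{\leftrightsquigarrow}
\newcommand{\con}{\leftrightarrow}

\newtheorem{tm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\parindent=0pt
\parskip=4pt
\centerline{\LARGE \bfseries Strong connectivity costs a power}
\smallskip
\centerline{\LARGE \bfseries in an inhomogeneous random digraph}

\par\vskip 3em
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider random digraphs with independent arcs whose probabilities form an arbitrary symmetric matrix.
We prove that if one vertex reaches another with probability $\tau$, then the two lie in the same strongly connected
component with probability at most $\tau^{1.01}$. It follows that on ${\mathbb Z}^d$, in every dimension $d\ge 2$, the density of the
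strongly connected giant is smaller by a power than that of the undirected giant.
Together with the recent $L^2$ boundedness theorem for percolation, the inequality proves the conjecture of Liu, Rolla and Shi
that on every nonamenable transitive graph infinite strongly connected components appear strictly later than infinite paths.
\end{abstract}

\smallskip
{\bfseries key words:} inhomogeneous digraph, phase transition, giant component, percolation, critical exponents, correlation inequality.

\par\vskip 3em

\section{Introduction}

In a directed network a route from one vertex to another does not guarantee a route back. The cost of the return route
is well understood for random digraphs that look locally like trees. Bloznelis, G\"otze and Jaworski \cite{BGJ} showed that in a
sparse digraph with finitely many vertex types, a vertex belongs to the strongly connected giant with a probability that is
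asymptotically the product of a forward and a backward survival probability. When the arc probabilities are symmetric, each factor is the
probability $\theta$ that the vertex belongs to the giant of the corresponding undirected graph. Strong connectivity then turns
$\theta$ into $\theta^2$.

The product formula fails in networks with geometry, such as lattices, because the outward path and the return path can share arcs.
Let $\tau$ be the probability that $s$ reaches $t$, and let $\sigma$ be the probability that $s$ and $t$ reach each other.
To our knowledge, the only bounds on $\sigma$ in terms of $\tau$ that were available for a general symmetric matrix are $\tau^2\le\sigma\le\tau$.
They leave open whether shared arcs can make the return path almost free. In that case the strongly connected giant would be born
in the same way as the undirected one.

We show that this never happens. For every number of vertices and every symmetric matrix of arc probabilities,
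\begin{displaymath}
\sigma\le\tau^{1.01}.
\end{displaymath}
The value $1.01$ is not optimal. What matters is that the exponent exceeds $1$ and does not depend on the digraph.
This has two main consequences. On ${\mathbb Z}^d$, for every $d\ge 2$, strong percolation is separated from ordinary percolation by a power in
the density of the giant, the two-point function and the tail of the radius.
On nonamenable graphs the two kinds of percolation have different critical points. For the latter we also use a theorem on undirected percolation,
conjectured by Hutchcroft \cite{Hhyp} and proved in general in the recent preprint \cite{OAIpu}.

Let us describe the earlier work. The strongly connected giant of $D(n,p)$ was found by Karp \cite{Karp} and {\L}uczak \cite{Luczak}, and
its critical window was studied by {\L}uczak and Seierstad \cite{LS} and Goldschmidt and Stephenson \cite{GS}. The result of \cite{BGJ} is a directed
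counterpart of Bollob\'as, Janson and Riordan \cite{BJR}. It was extended to general kernels by Cao and Olvera-Cravioto \cite{CO}, while
Alimohammadi, Borgs and Saberi \cite{ABS} treated expanders. For lattices, the simulations of de Noronha et al.\ \cite{Nor}, Newman, Grassberger and
Ziff \cite{NGZ}, and Wang and Li \cite{WL} indicate that strongly connected components have critical exponents of their own.
The closest rigorous work is that of Liu, Rolla and Shi \cite{LRS}. They proved that the two critical points coincide on amenable transitive graphs, and
conjectured that they differ on all nonamenable ones. They distinguished strong from ordinary percolation under the assumption that a triangle diagram is
smaller than $1$. This covers ${\mathbb Z}^d$ for large $d$ and sufficiently spread-out nonamenable graphs. Our inequality needs no assumption of this kind.

\medskip

In Section 2 we state the inequality and apply it to the giant component of a finite digraph. Section 3 allows infinitely many vertices and
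dependence between opposite arcs, and contains the applications to lattices and nonamenable graphs. All proofs are given in Section 4.

\section{The finite model}

We first fix the notation.

{\bf 2.1.} Let $V$ be a finite set and let ${\mathbb P}=||p_{uv}||$ be a symmetric matrix indexed by $V$, with entries in $[0,1]$.
The random digraph ${\cal D}$ contains each arc $u\to v$, $u\ne v$, with probability $p_{uv}$, independently of all other arcs.
The random graph ${\cal G}$ contains each edge $\{u,v\}$ with probability $p_{uv}$, independently of all other edges.

We write $u\too v$ if $u=v$ or ${\cal D}$ has a directed path from $u$ to $v$. If $u\too v$ and $v\too u$, the two vertices
{\it communicate}, and we write $u\com v$. The notation $u\con v$ means that $u$ and $v$ are connected in ${\cal G}$. For sets, $A\too A'$ and $A\con A'$ mean
that the relation holds for some $u\in A$ and $v\in A'$. Put
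\begin{displaymath}
X(v)=\{u:\, v\too u\},\qquad Y(v)=\{u:\, u\too v\},\qquad C(v)=\{u:\, u\con v\}.
\end{displaymath}
Then $K(v)=X(v)\cap Y(v)$ is the strongly connected component ({\it SC-component}) of $v$.
It is classical that $X(v)$, $Y(v)$ and $C(v)$ have the same distribution, see \cite{McD,Karp,Lin}. In particular,
$\PP(s\too t)=\PP(t\too s)=\PP(s\con t)$.

{\bf 2.2.} The following is our main result. Throughout the paper $\gamma=1.01$.

\begin{tm}\label{T1}
For every finite set $V$, every symmetric matrix ${\mathbb P}$ and all $s,t\in V$,
\begin{equation}\label{main}
\PP(s\com t)\le \PP(s\too t)^{\gamma}.
\end{equation}
\end{tm}

Harris' inequality \cite{Harris} gives $\PP(s\com t)\ge\PP(s\too t)^2$. Theorem \ref{T1} may be viewed as a converse to it.

{\it Remark.} The exponent cannot be raised to $2$. Take four vertices $s,u,v,t$, with $p_{st}=0$ and probability $1/2$ for the other five pairs.
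Given that exactly $j$ of the arcs $u\to v$, $v\to u$ are present, the events $s\too t$ and $t\too s$ are independent, and each has probability $(7+j)/16$.
Hence $\PP(s\too t)=1/2$ and $\PP(s\com t)=129/512$. We do not know the best exponent.

Symmetry cannot be dropped. Let the arcs $s\to u$, $t\to u$, $v\to s$, $v\to t$ be certain, and let $u\to v$ be the only other possible arc.
Then the events $s\too t$ and $t\too s$ coincide.

{\bf 2.3.} Now let ${\cal D}_n$ and ${\cal G}_n$ be given by an arbitrary sequence of symmetric $n\times n$ matrices. Let $N_1\ge N_2$ be the sizes of the two largest
SC-components of ${\cal D}_n$, and let $L_2$ be the size of the second largest component of ${\cal G}_n$. By $\theta_v$ we denote the probability that $v$ lies in the largest
component of ${\cal G}_n$, ties being broken by any rule. We assume only that ${\cal G}_n$ has at most one giant.

\begin{tm}\label{T2}
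Assume that $L_2=o_P(n)$. Then $N_2=o_P(n)$ and
\begin{equation}\label{giant}
\sum_{v}\theta_v^2-o(n)\le \E N_1\le\sum_v\theta_v^{\gamma}+o(n).
\end{equation}
\end{tm}

Here $o_P(n)$ denotes a random variable whose ratio to $n$ tends to $0$ in probability.

{\it Remark.} In the model of \cite{BGJ} with a symmetric irreducible matrix, the lower bound is attained. In general it is not. Glue $m$ independent copies of any ${\cal D}$ with $\PP(s\too t)>0$ at $t$,
and join each copy of $s$ to $m$ new vertices by certain arcs in both directions. As $m\to\infty$, we have $\theta_v\to\PP(s\too t)$ for all but $o(n)$ vertices, while
$n^{-1}\E N_1\to\PP(s\com t)$. This also shows that no exponent can work in (\ref{giant}) unless it works in (\ref{main}).

\section{The general model}

{\bf 3.1.} We now let $V$ be finite or countable, and we allow opposite arcs to be dependent. Each of the arcs $u\to v$ and $v\to u$ has probability $p_{uv}=p_{vu}$, and
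both are present with probability $r_{uv}$. Different pairs $\{u,v\}$ are independent. These are the symmetric resistor--diode networks, see \cite{Redner,Grimmett}.
The graph ${\cal G}$ is defined as before. We assume that for some $0<\kappa\le 1$,
\begin{equation}\label{recip}
r_{uv}\le p_{uv}^{1+\kappa}\qquad\text{for all } u\ne v.
\end{equation}
Independent arcs and random orientations ($r_{uv}=0$) satisfy (\ref{recip}) with $\kappa=1$. If all edges of a graph carry the same parameters $p$ and $r$, then (\ref{recip})
holds for some $\kappa$ as soon as $r<p$. Thus only undirected percolation itself is excluded.

For $h:V\to[0,\infty]$ and $A\subset V$ write $h(A)=\sum_{u\in A}h(u)$.

\begin{tm}\label{T3}
Assume that (\ref{recip}) holds and put $\gamma_\kappa=101/(101-\kappa)$. For every $v\in V$ and every $h:V\to[0,\infty]$,
\begin{equation}\label{master}
\E\Bigl[\bigl(1-e^{-h(X(v))}\bigr)\bigl(1-e^{-h(Y(v))}\bigr)\Bigr]\le\Bigl(\E\bigl[1-e^{-h(C(v))}\bigr]\Bigr)^{\gamma_\kappa}.
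\end{equation}
In particular, for every $A\subset V$ and every integer $m\ge1$,
\begin{align}
\PP(K(v)\cap A\ne\emptyset)&\le\PP(v\con A)^{\gamma_\kappa},\label{hit}\\
\PP(|K(v)|\ge m)&\le 3\Bigl(\frac1m\sum_{j=1}^m\PP(|C(v)|\ge j)\Bigr)^{\gamma_\kappa},\label{vol}\\
\PP(|K(v)|=\infty)&\le\PP(|C(v)|=\infty)^{\gamma_\kappa}.\label{inf}
\end{align}
\end{tm}

The case of two vertices shows that a condition of the form (\ref{recip}) is necessary for such bounds.

In the rest of this section $\Gamma$ is an infinite, connected, locally finite graph. We take $p_{uv}=p$ on its edges and $p_{uv}=0$ otherwise, and for simplicity we let all arcs be independent.
Let $p_c$ and $p_{sc}$ be the critical values of $p$ for the existence of an infinite component of ${\cal G}$ and of an infinite SC-component of ${\cal D}$, respectively.

{\bf 3.2.} Let $\Gamma={\mathbb Z}^d$. Write $\theta(p)=\PP(|C(0)|=\infty)$ and $\theta_{sc}(p)=\PP(|K(0)|=\infty)$.
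By Theorems 1.3 and 1.4 of \cite{LRS}, we have $p_{sc}=p_c$, and for $p>p_c$ the unique infinite SC-component consists of the vertices $v$ with $|X(v)|=|Y(v)|=\infty$.
With Harris' inequality this gives the lower bound below. The upper bound is (\ref{inf}).

\begin{cor}\label{C1}
On ${\mathbb Z}^d$, for every $d\ge2$ and every $p>p_c$,
\begin{displaymath}
\theta(p)^2\le\theta_{sc}(p)\le\theta(p)^{1.01}.
\end{displaymath}
\end{cor}

Thus, if $\theta(p)=(p-p_c)^{\beta+o(1)}$ and $\theta_{sc}(p)=(p-p_c)^{\beta_{sc}+o(1)}$ as $p\downarrow p_c$, then
\begin{displaymath}
1.01\,\beta\le\beta_{sc}\le2\beta.
\end{displaymath}
Likewise, if the two-point function or the tail of the radius of $C(0)$ decays at $p_c$ with exponent $a>0$, then by (\ref{hit}) its counterpart for $K(0)$ decays with exponent at least $1.01\,a$.
By (\ref{vol}) the same holds for the tail of the volume, where necessarily $a\le1$. So the two models cannot share a positive value of any of these four exponents.
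We do not prove that the exponents exist. Without reference to exponents, the identity $\theta(p_c)=0$, proved for all $d\ge2$ in the preprint \cite{OAIpc}, and Corollary \ref{C1} give
$\theta_{sc}(p)/\theta(p)\to0$ as $p\downarrow p_c$. For comparison, the simulations in \cite{WL} correspond to ratios $\beta_{sc}/\beta$ of about $1.8$ to $1.9$ for $2\le d\le5$.

{\bf 3.3.} Let $\Gamma$ be {\it quasi-transitive}, that is, let its automorphism group have finitely many orbits on $V$. It is {\it nonamenable} if for some $c>0$ at least $c|A|$ edges leave every
finite set $A\subset V$. Let $T_p$ be the matrix with entries $\PP(u\con v)$, and let $p_{q\to q}$ be the supremum of those $p$ for which $T_p$ is bounded on $\ell^q(V)$.

\begin{tm}\label{T4}
Assume that $\Gamma$ is quasi-transitive and $p_c<p_{2\to2}$. Then $\sup_v\E|K(v)|<\infty$ for some $p>p_c$. In particular, $p_c<p_{sc}$.
\end{tm}

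Hutchcroft \cite{Hhyp,Hnon} verified the hypothesis for nonamenable hyperbolic graphs and for graphs with a nonunimodular quasi-transitive group of automorphisms.
The main theorem of the preprint \cite{OAIpu} states that $p_c<p_{2\to2}$ on every infinite, connected, locally finite, nonamenable quasi-transitive graph.
Using that theorem, and the equality $p_c=p_{sc}$ for amenable transitive graphs (Theorem 1.3 of \cite{LRS}), we obtain Conjecture 1.16 of \cite{LRS}.

\begin{cor}\label{C2}
Every nonamenable quasi-transitive graph $\Gamma$ has $p_c<p_{sc}$. A transitive graph $\Gamma$ is amenable if and only if $p_c=p_{sc}$.
\end{cor}

{\it Remark.} The elementary bounds do not suffice here. Boundedness on $\ell^2$ gives $\sum_u\PP(v\con u)^2<\infty$, but this sum bounds $\E|K(v)|$ from below.
The upper bound $\sum_u\PP(v\con u)$ is infinite for $p\ge p_c$. As the proof will show, any exponent greater than $1$ in (\ref{main}) closes the gap.

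\section{Proofs}

The one-edge comparison of directed and undirected models goes back to McDiarmid \cite{McD}; see also \cite{Lin} and Appendix C of \cite{LRS}. Adaptive explorations were used to prove
percolation inequalities on arbitrary graphs by Gladkov \cite{Gladkov}. The main new step is the exploration with a reserve defined below.

The idea is as follows. Replacing the two independent arcs of an edge by a single coin can only increase $\PP(s\com t)$. Doing so for all edges gives the trivial bound $\PP(s\con t)$.
We explore from $s$ with single coins, but hold back a small, adaptively chosen part of each edge, whose two directions remain independent.
While the conditional probability of reaching $t$ grows by a bounded factor, these parts acquire a definite chance of letting a path pass in one direction only.
This gains a constant factor on each scale, and hence a power.

\begin{proof}[Proof of Theorem \ref{T1}]
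By a {\it network} we mean a finite graph $(V,E)$ with two distinct vertices $s,t$ and a vector of edge parameters ${\bf p}=(p_e)\in[0,1]^E$.
We write $\sigma({\bf p})=\PP(s\com t)$ and $\tau({\bf p})=\PP(s\con t)$. An edge {\it leaves} a set if exactly one of its ends lies in the set.

{\it Opposite arcs.}
Fix $A\subset V$, an edge $e=\{u,v\}$, and the states of all arcs except the two arcs of $e$. Then the set $X(A)$ of vertices reachable from $A$ depends on at most one of these two arcs.
Indeed, let $X_0$ be its value when both are absent. If $X_0$ contains both ends of $e$ or neither, then neither arc matters. If it contains $u$ but not $v$, then $v\to u$ does not matter.

It follows that the law of $X(A)$ is affine in each $p_e$. So is the law of the set of vertices connected to $A$ in ${\cal G}$. The two laws agree for ${\bf p}\in\{0,1\}^E$, and hence for all ${\bf p}$.
This proves the equality in distribution quoted in 2.1.

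Next, let $\chi(i,j)$ be the indicator of an event $\{A_1\too A_2,\ A_3\too A_4\}$, as a function of the states $i,j\in\{0,1\}$ of the two arcs of $e$. It is a product of two nondecreasing
functions, each depending on at most one variable. Therefore
\begin{equation}\label{super}
\chi(1,1)+\chi(0,0)-\chi(1,0)-\chi(0,1)\ge0.
\end{equation}
The probability of the event is a polynomial of degree at most two in $p_e$, and the coefficient of $p_e^2$ is the mean of the left side of (\ref{super}). So this probability is convex in each $p_e$.

We shall modify ${\bf p}$ by a bounded number of {\it fair steps}. In a fair step one coordinate, chosen according to the past, is replaced by a random value in $[0,1]$ with the same conditional mean.
Evaluated at the current vector, the probability of any event for ${\cal G}$ is then a martingale, and $\PP(A_1\too A_2,\ A_3\too A_4)$ is a submartingale.
The simplest fair step is to {\it test} $e$. It replaces $p_e$ by $1$ with probability $p_e$ (the edge is {\it found open}), and by $0$ otherwise. Testing all edges shows that
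\begin{equation}\label{compare}
\PP(A_1\too A_2,\ A_3\too A_4)\le\PP(A_1\con A_2,\ A_3\con A_4).
\end{equation}

{\it Reduction to one scale.}
For $x>0$ let $\psi(x)$ be the supremum of $\sigma/\tau$ over all networks with $0<\tau\le x$. The function $\psi$ is nondecreasing and at most $1$.
When networks are joined in series, both $\sigma$ and $\tau$ multiply. Adding in series a single edge with parameter $x/y$ gives
\begin{equation}\label{lip}
\psi(y)\le(y/x)\,\psi(x),\qquad 0<x\le y.
\end{equation}
Joining a new vertex $s$ to all vertices of a set $U$ by edges with parameter $1$ gives
\begin{equation}\label{wire}
\PP(U\too t,\ t\too U)\le\psi(x)\,\PP(U\con t)\qquad\text{whenever}\quad\PP(U\con t)\le x.
\end{equation}
We shall show that
\begin{equation}\label{rec}
\psi(x)\le\tfrac{57}{64}\,\psi(2^{15}x),\qquad 0<x\le2^{-15}.
\end{equation}
This implies the theorem. Indeed, $57/64<1-0.15\ln2<2^{-0.15}$, so (\ref{rec}) gives $\psi(2^{-15k})\le2^{-0.15k}$ for $k=0,1,\dots$.
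By monotonicity $\psi(x)\le2x^{0.01}$ for $x\le1$. Thus every network satisfies $\sigma\le2\tau^\gamma$. For $k$ copies of one network in series this reads
$\sigma^k\le2\tau^{k\gamma}$. Taking $k$-th roots and letting $k\to\infty$, we obtain (\ref{main}).

\smallskip

{\it Proof of (\ref{rec}).}
Fix a network with connection probability $\tau=\varepsilon\in(0,x]$. Delete the edges with $p_e=0$. Replacing an edge $e$ by a path of $k$ edges with parameters $p_e^{1/k}$ changes neither $\sigma$ nor $\tau$.
We may therefore assume that all $p_e\ge1/2$.

{\it Exploration with a reserve.}
At each moment an edge is {\it fresh}, {\it accepted}, or {\it reserved} with a weight $a_e\in[0,1)$. Initially all edges are fresh.
Let $\Lambda$ be the set of vertices joined to $s$ by paths of accepted edges, including $s$ itself. We keep three parameter vectors ${\bf p}^-\le{\bf p}^\circ\le{\bf p}^+$, whose coordinates are given by the table
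\begin{displaymath}
\begin{array}{c|ccc}
&\text{fresh}&\text{accepted}&\text{reserved}\\ \hline
{\bf p}^-&p_e&1&0\\
{\bf p}^\circ&p_e&1&a_e\\
{\bf p}^+&p_e&1&1-(1-a_e)^2
\end{array}
\end{displaymath}
Put $\ell=\tau({\bf p}^-)$ and $z=\tau({\bf p}^+)$. At the start $\ell=z=\varepsilon$.

We stop as soon as $z\ge2\varepsilon$ or no fresh edge leaves $\Lambda$. Otherwise we choose a fresh edge $e$ leaving $\Lambda$ and write $p=p_e$, $q=1-p$.
For $i=0,1$ let $z_i$ and $\ell_i$ be the values that $z$ and $\ell$ would take if the parameter of $e$ were $i$. Put $J=z_1-z_0$, so that $z=z_1-qJ\ge pz_1$. Define
\begin{equation}\label{rule}
r=\frac{pz}{z_1},\qquad b=\frac{z_1}{z_1+pJ}.
\end{equation}
With probability $r$ we accept $e$. Otherwise we reserve it with weight $a_e=1-b$.

The new value $z'$ of $z$ is $z_1$ in the first case and $z_1-b^2J$ in the second. Both values are positive, because $J\le z_1$, and $b<1$ when $J>0$. So (\ref{rule}) always makes sense.
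Also $z'\le z_1\le2z$. Hence at all times
\begin{equation}\label{four}
z\le4\varepsilon<1,
\end{equation}
and in particular $t\notin\Lambda$. Since $z_1-pz=q(z_1+pJ)$, we have
\begin{equation}\label{fair}
(1-r)\,b=q.
\end{equation}
This says that $r+(1-r)a_e=p$. Thus ${\bf p}^\circ$ changes by fair steps.

{\it The arcs across the boundary.}
Consider the state in which the exploration stops. Let $H$ be the graph induced on $V\setminus\Lambda$. All its edges are fresh. Sample the arcs between $\Lambda$ and $H$ independently, with
the probabilities ${\bf p}^\circ$. Let $U_1$ be the set of vertices of $H$ that receive an arc from $\Lambda$, let $U_2$ be the set of those that send an arc to $\Lambda$, and put $U=U_1\cup U_2$.
Given $H,U_1,U_2$, define the probabilities, computed in $H$,
\begin{equation}\label{SWZ}
S=\PP(U_1\too t,\ t\too U_2),\qquad W=\PP(U_1\con t,\ U_2\con t),\qquad Z=\PP(U\con t).
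\end{equation}
Under ${\bf p}^\circ$ all vertices of $\Lambda$ communicate with $s$. Hence $\sigma({\bf p}^\circ)$ is the conditional mean of $S$ given the exploration. By the submartingale property, the original network satisfies
$\sigma\le\E S$. We shall prove the three bounds
\begin{align}
\E W&\le\tfrac78\,\varepsilon,\label{A}\\
\E Z^2&\le32\,\varepsilon^2,\label{B}\\
S&\le\psi(4L)\bigl(W+4Z^2/L\bigr)\qquad\text{for}\quad 0<L\le1/4.\label{C}
\end{align}
With $L=2^{13}\varepsilon$ they give $\sigma\le\psi(2^{15}\varepsilon)\bigl(\tfrac78+\tfrac1{64}\bigr)\varepsilon$, and (\ref{rec}) follows.

\smallskip

{\it Proof of (\ref{A}).}
We first show that during the exploration $\ell z$ is a submartingale and $1/z$ is a supermartingale. Consider one step, and let $\E'$ denote the mean over its two outcomes. By (\ref{fair}),
\begin{displaymath}
\E'z'=z_1-(1-r)b^2J=z_1-qbJ\ge z.
\end{displaymath}
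The new value $\ell'$ of $\ell$ is $\ell_1$ if $e$ is accepted and $\ell_0$ otherwise. Since $rz_1=pz$,
\begin{displaymath}
\E'(\ell'z')=\ell_0\,\E'z'+(\ell_1-\ell_0)\,rz_1\ge\ell_0z+(\ell_1-\ell_0)\,pz=\ell z.
\end{displaymath}
Next, $z+bJ\le z+J=z_1+pJ=z_1/b$, which gives $z_1-b^2J\ge bz$. Therefore
\begin{displaymath}
\E'\frac1{z'}-\frac1{z_1}=\frac{(1-r)b^2J}{z_1(z_1-b^2J)}\le\frac{qJ}{z_1z}=\frac1z-\frac1{z_1}.
\end{displaymath}
So the final values of $\ell$ and $z$ satisfy
\begin{equation}\label{mart}
\E(\ell z)\ge\varepsilon^2,\qquad\E(1/z)\le1/\varepsilon.
\end{equation}
They also satisfy
\begin{equation}\label{point}
z+\frac{\varepsilon^2}{z}-2\varepsilon\ge\frac{\ell z}{8\varepsilon}.
\end{equation}
Indeed, the left side equals $(z-\varepsilon)^2/z$. If $z<2\varepsilon$, then all edges leaving $\Lambda$ are reserved, so $\ell=0$. Otherwise $y=z/\varepsilon$ lies in $[2,4]$. Then (\ref{point}) follows from $\ell\le z$ and
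$8(y-1)^2-y^3=(y-2)(6y-y^2-4)\ge0$. Taking means in (\ref{point}) and using (\ref{mart}), we obtain
\begin{equation}\label{gain}
\E z\ge\tfrac98\,\varepsilon.
\end{equation}

Let $\E^*$ denote the conditional mean given the exploration. Each of $U_1$, $U_2$ is distributed as the set of neighbours of $\Lambda$ in the undirected graph with parameters ${\bf p}^\circ$.
Since $W+Z=\PP(U_1\con t)+\PP(U_2\con t)$, we have
\begin{equation}\label{sum}
\E^*W+\E^*Z=2\tau({\bf p}^\circ).
\end{equation}
An edge $e$ leaving $\Lambda$ carries at least one arc with probability $1-(1-p_e^\circ)^2\ge p_e^+$. Hence $\E^*Z\ge z$. Finally, $\E\tau({\bf p}^\circ)=\varepsilon$ because the steps are fair.
Now (\ref{sum}) and (\ref{gain}) give $\E W\le2\varepsilon-\frac98\varepsilon$, which is (\ref{A}).

\smallskip

{\it Proof of (\ref{B}).}
Let a vertex $v$ of $H$ be adjacent to $u\in\Lambda$. Just after $u$ entered $\Lambda$ (at the start, if $u=s$), the edge $\{u,v\}$ and all edges of $H$ were fresh. At that moment $z\ge\frac12\PP(v\con t\text{ in }H)$. By (\ref{four}),
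\begin{equation}\label{small}
\PP(v\con t\text{ in }H)\le8\varepsilon.
\end{equation}
Condition on the exploration. Then vertices belong to $U$ independently, and $Z=Z(U)$ is a nondecreasing subadditive function of the set $U$. Let $C$ be the component of $t$ in an
undirected percolation on $H$, independent of $U$. Then
\begin{displaymath}
\E^*Z^2=\E^*\bigl[Z(U)\,{\mathbb I}_{\{U\cap C\ne\emptyset\}}\bigr].
\end{displaymath}
Order the vertices. Condition further on $C$ and on the event that $v$ is the first vertex of $U\cap C$. This puts $v$ in $U$, excludes certain other vertices, and leaves the rest unaffected.
So $U\setminus\{v\}$ is stochastically smaller than $U$ was before this conditioning. By (\ref{small}), $Z(U)\le8\varepsilon+Z(U\setminus\{v\})$. It follows that
\begin{displaymath}
\E^*Z^2\le(8\varepsilon+\E^*Z)\,\E^*Z.
\end{displaymath}
By (\ref{sum}) and (\ref{four}), $\E^*Z\le2\tau({\bf p}^\circ)\le2z\le8\varepsilon$. Thus $\E^*Z^2\le32\,\varepsilon\,\tau({\bf p}^\circ)$, and taking means gives (\ref{B}).

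\smallskip

{\it Proof of (\ref{C}).}
Here $H,U_1,U_2$ are fixed, and all paths lie in $H$. If $Z>L$, then (\ref{wire}) and (\ref{lip}) give $S\le\psi(Z)Z\le\psi(L)Z^2/L$, which suffices. Assume that $Z\le L$.
We test edges of $H$ in two rounds. The aim is to find a single connected set through which every path between $U$ and $t$ must pass.
Untested edges have parameters at least $1/2$, so one test at most doubles the probability of any event for ${\cal G}$. We keep the letters $S,W,Z$ for the initial values of (\ref{SWZ}), and write
$\hat S,\hat W,\hat Z$ for the values when testing ends. Then
\begin{equation}\label{hats}
S\le\E\hat S,\qquad W=\E\hat W.
\end{equation}

{\it First round.} Let $A(v)$ be the set of vertices joined to $v$ by paths of edges found open so far, and let $c(v)$ be the current value of $\PP(v\con t)$. Take the vertices $v\in U$ in turn.
While $c(v)<L$ and some untested edge leaves $A(v)$, test such an edge. If $c(v)\ge L$, end the round, call it {\it successful}, and put $A=A(v)$.
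If instead the untested edges leaving $A(v)$ run out while $c(v)<L$, then $t\notin A(v)$ and all edges leaving $A(v)$ have parameter $0$. We then call $A(v)$ {\it dead} and pass to the next vertex.

No open path to $t$ meets a dead set. When the turn of $v$ begins, every tested edge meets a dead set, so at that time $c(v)\le Z\le L$. Hence a successful round ends with
\begin{equation}\label{capA}
L\le\PP(A\con t)\le2L.
\end{equation}
At that moment the martingale $\PP(U\con t)$ is at least $L$. So the probability of success is at most $Z/L$. If the round is not successful, then all of $U$ lies in dead sets. We then end the testing, with $\hat S=0$.

{\it Second round.} After a success we test only edges of $H-A$. Let $A'$ be the set of vertices joined to $U\setminus A$ by paths of edges found open so far. It contains $U\setminus A$ and is disjoint from $A$.
Let $c'$ be the current value of $\PP(U\setminus A\con t\text{ in }H-A)$. Initially $c'\le Z$, since every tested edge meets $A$ or a dead set.
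While $c'<L$ and some untested edge of $H-A$ leaves $A'$, test such an edge.

Every edge tested in this round meets the final set $A'$. So by (\ref{capA}), at the end
\begin{equation}\label{capA2}
c:=\PP(A\con t\text{ in }H-A')\le2L.
\end{equation}
The round can end in two ways.

Suppose first that it ends with $c'\ge L$. As $c'$ is a martingale, this has conditional probability at most $Z/L$, and hence total probability at most $Z^2/L^2$. Here $c'\le2L$.
Following a path from $t$ up to its first vertex in $A\cup A'$, we see that $\hat Z\le c+c'\le4L$. By (\ref{wire}),
\begin{equation}\label{bad}
\hat S\le4L\,\psi(4L).
\end{equation}

Suppose now that it ends with $c'<L$. Then $t\notin A\cup A'$, and every edge of positive parameter that leaves $A'$ ends in $A$. Let $H_1$ be the graph on $A\cup A'$ formed by the edges of positive parameter that meet $A'$,
and let $H_2=H-A'$. These graphs have no common edge. Recall that $U\subset A\cup A'$ and that $A$ is connected by edges with parameter $1$.
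Hence $U_1\too t$ if and only if $U_1\too A$ in $H_1$ and $A\too t$ in $H_2$. The event $t\too U_2$ and the undirected events split in the same way. Therefore
\begin{align*}
\hat S&=\PP(U_1\too A,\ A\too U_2\text{ in }H_1)\;\PP(A\too t,\ t\too A\text{ in }H_2),\\
\hat W&=\PP(U_1\con A,\ U_2\con A\text{ in }H_1)\;c.
\end{align*}
We compare the first factors by (\ref{compare}), and the second factors by (\ref{wire}) and (\ref{capA2}). This gives
\begin{equation}\label{good}
\hat S\le\psi(2L)\,\hat W.
\end{equation}

Combining (\ref{hats}), (\ref{bad}) and (\ref{good}), we obtain $S\le\psi(2L)W+4L\,\psi(4L)\,Z^2/L^2$. This proves (\ref{C}) and completes the proof of the theorem.
\end{proof}

We prove Theorem \ref{T3} next, since it is used for Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T3}]
We show that for finite $V$ condition (\ref{recip}) implies
\begin{equation}\label{kappa}
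\PP(s\com t)\le\PP(s\con t)^{\gamma_\kappa}.
\end{equation}
The theorem follows by the ghost vertex device, see \cite{AB}. For finite $V$, join a new vertex $t$ to each $u\in V$ by two independent arcs of probability $1-e^{-h(u)}$.
This preserves (\ref{recip}), and (\ref{kappa}) with $s=v$ becomes (\ref{master}). For countable $V$, exhaust $V$ by finite sets and use monotone convergence.

Recall that $K(v)\subset X(v)$ and $K(v)\subset Y(v)$. Taking $h=\infty$ on $A$ and $h=0$ elsewhere gives (\ref{hit}). Taking $h\equiv1/m$ gives (\ref{vol}), because $(1-e^{-1})^{-2}<3$ and $1-e^{-j/m}\le\min\{j,m\}/m$.
Letting a constant $h$ decrease to $0$ gives (\ref{inf}).

\smallskip

{\it Proof of (\ref{kappa}).}
By (\ref{super}), the probability $\PP(s\com t)$ is nondecreasing in each $r_e$ when $p_e$ is fixed. So we may assume that $r_e=p_e^{1+\kappa}$. We discard the pairs with $p_e=0$.
Let $\eta_e$ and $\xi_e$ be independent Bernoulli variables with means $p_e^{1-\kappa}$ and $p_e^\kappa$.
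We can generate ${\cal D}$ by first sampling $\eta$, and then inserting each arc of $e$ independently with probability $\eta_ep_e^\kappa$. We can generate ${\cal G}$ from the edge indicators $\zeta_e=\eta_e\xi_e$.
Theorem \ref{T1}, applied conditionally on $\eta$, gives
\begin{displaymath}
\PP(s\com t)\le\E\bigl[\PP(s\con t\,|\,\eta)^\gamma\bigr].
\end{displaymath}
Put $\lambda=\kappa+(1-\kappa)\gamma$, so that $1\le\lambda\le\gamma$ and $\gamma/\lambda=\gamma_\kappa$. It remains to show that every nondecreasing function $F\ge0$ satisfies
\begin{equation}\label{hyper}
\bigl\|\E(F(\zeta)\,|\,\eta)\bigr\|_\gamma\le\|F(\zeta)\|_\lambda,
\end{equation}
and to take for $F$ the indicator of $s\con t$.

\smallskip

{\it Proof of (\ref{hyper}).}
This is a hypercontractive inequality, and as usual (cf.\ \cite{AG}) it suffices to prove it for one edge. Indeed, write $\eta=(\eta_1,\eta')$ and $G=\E(F(\zeta)\,|\,\zeta_1,\eta')$. The function $G$ is nondecreasing in $\zeta_1$.
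The one-edge case, Minkowski's inequality and induction give in turn
\begin{displaymath}
\bigl\|\E(F(\zeta)\,|\,\eta)\bigr\|_\gamma
\le\bigl\|\,\|G\|_{L^\lambda(\zeta_1)}\bigr\|_{L^\gamma(\eta')}
\le\bigl\|\,\|G\|_{L^\gamma(\eta')}\bigr\|_{L^\lambda(\zeta_1)}
\le\|F(\zeta)\|_\lambda.
\end{displaymath}

For one edge, scaling and continuity let us assume that $F(1)=1$, $F(0)=y\in(0,1)$ and $p=e^{-T}$ with $0<T<\infty$. For $a\ge1$ and $0<u<1$ put
\begin{displaymath}
k_a(u)=\frac{1-u^a}{a}=\int_u^1w^{a-1}dw.
\end{displaymath}
The integral shows that $k_a(u)$ is convex in $a$. It also shows that $k_a(u)/k_\lambda(u)$ is the mean of $w^{a-\lambda}$ over $[u,1]$ with weight $w^{\lambda-1}$.
Hence $k_1/k_\lambda$ is nonincreasing in $u$, and $k_\gamma/k_\lambda$ is nondecreasing in $u$.

Define a continuous function $x$ on $[0,T]$ by $x(0)=1$ and $(x^a)'=-(x^a-y^a)$, where $a=1$ on $[0,\kappa T]$ and $a=\gamma$ on $[\kappa T,T]$. Then $x$ decreases, stays above $y$, and satisfies
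\begin{displaymath}
x(\kappa T)=p^\kappa+(1-p^\kappa)y,\qquad x(T)^\gamma=p^{1-\kappa}x(\kappa T)^\gamma+(1-p^{1-\kappa})y^\gamma.
\end{displaymath}
So $x(T)$ is the left side of (\ref{hyper}). The derivative of $-\ln(x^\lambda-y^\lambda)$ equals $k_a(y/x)/k_\lambda(y/x)$. On each of the two intervals it is at least $k_a(u_*)/k_\lambda(u_*)$, where $u_*=y/x(\kappa T)$.
Integrating and using convexity in $a$, we get
\begin{displaymath}
\ln\frac{1-y^\lambda}{x(T)^\lambda-y^\lambda}\ge T\,\frac{\kappa k_1(u_*)+(1-\kappa)k_\gamma(u_*)}{k_\lambda(u_*)}\ge T.
\end{displaymath}
That is, $x(T)^\lambda\le p+(1-p)y^\lambda=\E F(\zeta)^\lambda$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\omega_0=\omega_0(n)\ge1$ with $\omega_0=o(n)$ and $\PP(L_2\ge\omega_0)\to0$. Put $\omega=(\omega_0n)^{1/2}$.
Following \cite{Karp,BGJ}, let $B$ be the set of vertices $v$ with $|X(v)|\ge\omega$ and $|Y(v)|\ge\omega$. We show below that
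\begin{equation}\label{NB}
\E\bigl|N_1-|B|\bigr|=o(n),\qquad\E N_2=o(n).
\end{equation}
It then suffices to estimate $\E|B|=\sum_v\PP(v\in B)$.

Write $\pi_v(m)=\PP(|C(v)|\ge m)$. If $L_2<m$, then the set $\{v:|C(v)|\ge m\}$ differs from the largest component of ${\cal G}_n$ in fewer than $m$ vertices. Hence, for $m=\omega_0$ and for $m=\omega$,
\begin{equation}\label{pi}
\sum_v|\pi_v(m)-\theta_v|\le m+n\,\PP(L_2\ge m)=o(n).
\end{equation}
Harris' inequality gives $\PP(v\in B)\ge\pi_v(\omega)^2$. Inequality (\ref{master}), with $\kappa=1$ and the constant $h=(\omega_0\omega)^{-1/2}$, gives
\begin{displaymath}
(1-e^{-h\omega})^2\,\PP(v\in B)\le\bigl(\pi_v(\omega_0)+h\omega_0\bigr)^\gamma.
\end{displaymath}
Here $h\omega\to\infty$ and $h\omega_0\to0$. Summing the two bounds over $v$ and using (\ref{pi}), we obtain (\ref{giant}).

\smallskip

{\it Proof of (\ref{NB}).}
Arguments of this kind appear in \cite{ABS,LRS}. For disjoint sets $A\ni u$ and $A'\ni v$ we have
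\begin{displaymath}
\PP\bigl(X(u)=A,\ Y(v)=A'\bigr)=\PP\bigl(C(u)=A,\ C(v)=A'\bigr).
\end{displaymath}
Indeed, each side equals the probability that $A$ and $A'$ both induce connected subgraphs of ${\cal G}_n$, multiplied by one factor $1-p_e$ for each edge $e$ that leaves $A$ or $A'$.
If $u$ does not reach $v$, then $X(u)$ and $Y(v)$ are disjoint. So the probability that $u,v\in B$ and $u$ does not reach $v$ is at most $\PP(L_2\ge\omega)=o(1)$.
Thus the number $M$ of ordered pairs in $B$ that do not communicate satisfies $\E M=o(n^2)$.

The set $B$ is a union of SC-components. Let $N$ be the size of the largest of them, with $N=0$ if $B$ is empty. Then $M\ge|B|(|B|-N)\ge(|B|-N)^2$, and so $\E(|B|-N)=o(n)$.
Every SC-component of size at least $\omega$ lies in $B$. Hence $N\le N_1\le N+\omega$ and $N_2\le|B|-N+\omega$, and (\ref{NB}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
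We use the following result of Hutchcroft \cite{Hhyp}, of which \cite{HL2} gives a quantitative form. If a connected, locally finite, quasi-transitive graph has $p_c<p_{2\to2}$, then $p_c<p_{q\to q}$ for every $q\in(1,\infty)$.
Take $q=\gamma$ and choose $p$ with $p_c<p<p_{\gamma\to\gamma}$. By (\ref{hit}), for every $v$,
\begin{displaymath}
\E|K(v)|=\sum_u\PP(u\com v)\le\sum_u\PP(u\con v)^\gamma=\|T_p{\mathbb I}_{\{v\}}\|_\gamma^\gamma\le\|T_p\|_{\gamma\to\gamma}^\gamma<\infty.
\end{displaymath}
So at this value of $p$ all SC-components are almost surely finite, and $p_{sc}\ge p>p_c$.
\end{proof}

\end{document}
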